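\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sI}{\mathscr I}
\newcommand{\sV}{\mathscr V}
\newcommand{\sH}{\mathscr H}
\newenvironment{proof}[1][Proof]{\smallskip\noindent{\bf #1.}\rm}{\hspace*{\fill}$\Box$\medskip}

\title{A fixed point approach to the inverse spectral problem\\ for Dirac operators with summable\\ matrix-valued potentials}
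\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Puyda's description of the eigenvalues and norming matrices of Dirac operators on $(0,1)$ with matrix-valued potentials in $L_p$, $p\in[1,\infty)$, and of the accompanying uniqueness, continuity and reconstruction theorems. The potential is obtained from Schaefer's fixed point theorem and an elementary a priori estimate. The condition on the ranks of the norming matrices is identified with the vanishing of a Fredholm index.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the solution of the inverse spectral problem for the self-adjoint Dirac operators associated with
$$
\mathfrak t_q:=\vartheta\frac{\d}{\d x}+\begin{pmatrix}0&q\\q^*&0\end{pmatrix},
\qquad \vartheta:=\frac1\i\begin{pmatrix}I&0\\0&-I\end{pmatrix},
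$$
on $(0,1)$, where $q$ is an $r\times r$ matrix function of class $L_p$ and $I$ is the unit matrix. The theorems are those of D.~V.~Puyda \cite{P1}; our contribution is the proof.

Inverse problems for Dirac systems go back to Krein \cite{Krein} and to Gasymov and Levitan \cite{GL}; see \cite{LS,Den} for expositions and \cite{Sakh} for locally square-summable rectangular potentials. On a finite interval, scalar potentials in $L_p$ were treated by Albeverio, Hryniv and Mykytyuk \cite{AHM}. Matrix potentials in $L_2$ were treated by Mykytyuk and Puyda \cite{MP1}, following Mykytyuk and Trush \cite{MT}. The matrix $L_p$ case was settled in \cite{P1} and extended to general boundary conditions in \cite{P2}.

The proof in \cite{P1} relies on the $L_2$ result \cite{MP1}, on the theory of triangular factorization in operator algebras, and on the correspondence between accelerants and continuous potentials from \cite{AGKLS}. It also needs an approximation of Weyl functions, a study of the multiplicities of the zeros of a determinant, and a vector analogue of Kadec's theorem. The correspondence between accelerants and potentials was later reproved in \cite{MP2}, with a local Lipschitz estimate and without self-adjointness. That proof again uses factorization theory and approximation by smooth potentials.

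None of these tools is needed below. They are replaced by three observations.

First, the $r\times r$ transformation operator $\sV_q$ of the Krein system differs from the identity by a kernel dominated by a summable convolution kernel. Together with the spectral theorem, this shows directly that the accelerant $H$ of $q$ is a summable function and that
\begin{equation}\label{key}
\i q=\sV_qH .
\end{equation}
Since $\sV_q$ is invertible in every $L_p$, the whole problem reduces to $p=1$.

Second, for a given accelerant $H$, relation (\ref{key}) is a fixed point equation for $q$ with a compact right-hand side. Multiplying that side by $\kappa\in[0,1]$ replaces $H$ with the accelerant $\kappa H$. Positivity then gives the a priori bound required by Schaefer's theorem. Thus we never have to solve the Krein equation first and then derive a differential equation from its solution.

Third, the rank condition says that the operator of expansion in the exponentials $\e^{2\i\lambda_jx}$ is Fredholm of index zero. This one fact serves both the direct and the inverse problem.

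Several ingredients are borrowed. The resolvent computation in Lemma~\ref{Lres} is that of \cite{MP1}, and Lemma~\ref{LCD} is the Christoffel--Darboux formula for Krein systems \cite{Krein,Den}. The power series in Lemma~\ref{Lexp} is the device of Duffin and Eachus \cite{DE}, also used in \cite[Appendix~C]{P1}. Splitting a kernel into a small part and a regular part, as in Lemma~\ref{Lbound}, goes back to Baxter \cite{Bax}. The recovery of the boundary condition from orthogonality and asymptotics follows the classical scheme \cite{LS,MT,MP1}. Solving a one-dimensional inverse problem through a nonlinear equation and an a priori bound is an idea found in Symes \cite{Symes} and in layer stripping \cite{SWG}. We know of no earlier proof of the present theorems by a fixed point argument.

Section~2 contains the preliminaries. The direct problem is treated in Section~3 and the inverse problem in Section~4. Appendix~\ref{AppA} collects elementary facts on integral operators, and Appendix~\ref{AppB} states the two general theorems that we use.

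\subsection{Setting of the problem}

The space $M_r$ of complex $r\times r$ matrices carries the Hilbert--Schmidt norm $|\cdot|$; the results do not depend on this choice. We put
$$
\mathfrak Q_p:=L_p((0,1),M_r),\qquad \mathbb H:=L_2((0,1),\mathbb C^{2r}),\qquad \mathbb L:=L_2((0,1),\mathbb C^r),
$$
and write $\|\cdot\|_p$ for $L_p$-norms and $\sI$ for identity operators.

Let $q\in\mathfrak Q_p$ and $a:=\frac1{\sqrt2}(I,\,-I)$. The operator $T_q$ acts in $\mathbb H$ by $T_qy=\mathfrak t_q(y)$. Its domain consists of the absolutely continuous $y$ with $\mathfrak t_q(y)\in\mathbb H$ and $ay(0)=ay(1)=0$. Let $\varphi_q(x,\lambda)$ and $\psi_q(x,\lambda)$ be the $2r\times r$ solutions of $\mathfrak t_q(y)=\lambda y$ with initial values $\vartheta a^*$ and $a^*$ at $x=0$, respectively. The Weyl--Titchmarsh function is
$$
m_q(\lambda):=-s_q(\lambda)^{-1}c_q(\lambda),\qquad
s_q(\lambda):=a\varphi_q(1,\lambda),\quad c_q(\lambda):=a\psi_q(1,\lambda).
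$$
As we shall verify, $T_q$ is self-adjoint and its spectrum is discrete and unbounded in both directions. Let $\lambda_j(q)$, $j\in\mathbb Z$, be its distinct eigenvalues in increasing order, with $\lambda_0(q)\le0<\lambda_1(q)$. The \emph{norming matrices} and the \emph{spectral data} are
$$
\alpha_j(q):=-\res_{\lambda=\lambda_j(q)}m_q(\lambda),\qquad
\fa_q:=((\lambda_j(q),\alpha_j(q)))_{j\in\mathbb Z}.
$$
The problem is to describe $\mathfrak A_p:=\{\fa_q\mid q\in\mathfrak Q_p\}$ and to recover $q$ from $\fa_q$.

\subsection{Main results}

Throughout, $\fa=((\lambda_j,\alpha_j))_{j\in\mathbb Z}$ denotes a sequence in which the $\lambda_j$ are real and strictly increasing, $\lambda_0\le0<\lambda_1$, and the $\alpha_j\in M_r$ are non-negative and non-zero. We set
$$
\Delta_n:=\Bigl(\pi n-\frac\pi2,\pi n+\frac\pi2\Bigr],\qquad
\beta_n:=\sum_{\lambda_j\in\Delta_n}\alpha_j,\qquad
r_n:=\sum_{\lambda_j\in\Delta_n}\rank\alpha_j .
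$$

\begin{definition}
If the $\beta_n$ are bounded, $H_\fa$ is the distribution on $(-1,1)$ given by
$$
(H_\fa,f):=\sum_{j\in\mathbb Z}\alpha_j\int_{-1}^1\e^{2\i\lambda_js}f(s)\,\d s-f(0),
\qquad f\in C_c^\infty((-1,1),\mathbb C^r).
$$
\end{definition}

By the Poisson summation formula, $H_\fa$ is the restriction of the Fourier transform of $\sum_j\alpha_j\delta_{\lambda_j}-\sum_nI\delta_{\pi n}$. This is the distribution called $H_\mu$ in \cite{P1}.

\begin{theorem}\label{Th1}
Let $p\in[1,\infty)$. Then $\fa\in\mathfrak A_p$ if and only if
\begin{itemize}
\item[$(B_1)$] $\sum_{\lambda_j\in\Delta_n}|\lambda_j-\pi n|\to0$ and $\beta_n\to I$ as $|n|\to\infty$;
\item[$(B_2)$] $\sum_{n=-N}^Nr_n=(2N+1)r$ for all sufficiently large $N$;
\item[$(B_3)$] the functions $\e^{\i\lambda_jt}v$, with $j\in\mathbb Z$ and $v\in\Ran\alpha_j$, span a dense subspace of $L_2((-1,1),\mathbb C^r)$;
\item[$(B_4)$] $H_\fa\in L_p((-1,1),M_r)$.
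\end{itemize}
\end{theorem}

\begin{theorem}\label{Th2}
The map $q\mapsto\fa_q$ is a bijection of $\mathfrak Q_p$ onto $\mathfrak A_p$.
\end{theorem}

The reconstruction is stated in terms of accelerants. For $H\in L_1((-1,1),M_r)$ we write $(\sH f)(x):=\int_0^1H(x-t)f(t)\,\d t$, $f\in\mathbb L$.

\begin{definition}\label{Dacc}
A function $H\in L_1((-1,1),M_r)$ with $H(-x)=H(x)^*$ a.e.\ is an accelerant if, for each $b\in(0,1]$, the equation $f(x)+\int_0^bH(x-t)f(t)\,\d t=0$ has no non-zero solution in $L_2((0,b),\mathbb C^r)$. The accelerants of class $L_p$, with the $L_p$-metric, form the space $\mathfrak H_p$.
\end{definition}

Equivalently, $\sI+\sH\ge\gamma^2\sI$ for some $\gamma\in(0,1]$; see Appendix~\ref{AppA}. The \emph{Krein equation} is
\begin{equation}\label{Krein}
R(x,t)+H(x-t)+\int_0^xR(x,s)H(s-t)\,\d s=0\quad\text{for a.e. }0<t<x<1 .
\end{equation}
We look for $R$ among the lower triangular Schur kernels (Appendix~\ref{AppA}). By $R(\cdot,0)$ we mean the $L_1$-limit of $R(\cdot,t)$ as $t\to0$ outside a null set.

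\begin{theorem}\label{Th3}
For $H\in\mathfrak H_p$, equation (\ref{Krein}) has a unique solution $R_H$, and $R_H(\cdot,0)$ exists. The Krein mapping $\Theta(H):=\i R_H(\cdot,0)$ is a homeomorphism of $\mathfrak H_p$ onto $\mathfrak Q_p$.
\end{theorem}

\begin{theorem}\label{Th4}
If $\fa\in\mathfrak A_p$, then $H_\fa\in\mathfrak H_p$, and $\fa=\fa_q$ with $q=\Theta(H_\fa)$.
\end{theorem}

\begin{remark}\rm
We write (\ref{Krein}) as in \cite{MP1,MP2}; the arXiv version of \cite{P1} has the misprint $H(x-s)$ under the integral. In \cite{P1} the solution is taken in a class $G_p^+$ of lower triangular Schur kernels whose columns depend continuously on $t$ in $L_p$. By uniqueness, $\Theta$ is therefore the same mapping as there.
\end{remark}

\section{Preliminary results}

In this section $q\in\mathfrak Q_1$. We write
$$
\varphi_q=\frac1{\sqrt2\,\i}\begin{pmatrix}Y_1\\Y_2\end{pmatrix},\qquad e_\lambda(x):=\e^{2\i\lambda x}I,
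$$
so that
\begin{equation}\label{Ysys}
Y_1'=\i\lambda Y_1-\i qY_2,\qquad Y_2'=-\i\lambda Y_2+\i q^*Y_1,\qquad Y_1(0,\lambda)=Y_2(0,\lambda)=I .
\end{equation}

\subsection{The transformation operator}

Dominated kernels are defined in Appendix~\ref{AppA}.

\begin{lemma}\label{Ltr}
There is a lower triangular dominated kernel $R_q$ such that, with
$(\sV_qf)(x):=f(x)+\int_0^xR_q(x,t)f(t)\,\d t$, the following hold:
\begin{itemize}
\item[(i)] $\e^{\i\lambda x}Y_1(x,\lambda)=(\sV_qe_\lambda)(x)$;
\item[(ii)] $R_q(\cdot,t)\to-\i q$ in $L_1$ as $t\to0$;
\item[(iii)] $\sV_q$ is invertible in every $\mathfrak Q_p$, and $\sV_q^{-1}-\sI$ has a lower triangular dominated kernel;
\item[(iv)] in the operator norm of every $\mathfrak Q_p$, for $h\in\mathfrak Q_1$,
$$
\|\sV_q\|\le\e^{\|q\|_1},\qquad \|\sV_{q+h}-\sV_q\|\le\e^{\|q\|_1}\bigl(\e^{\|h\|_1}-1\bigr);
$$
\item[(v)] $Y_1(1,\lambda)=\e^{\i\lambda}I+o(1)$ and $Y_2(1,\lambda)=\e^{-\i\lambda}I+o(1)$ as $|\lambda|\to\infty$ with $|\Im\lambda|\le1$.
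\end{itemize}
\end{lemma}

\begin{proof}
For $A_1:=\e^{-\i\lambda x}Y_1$ and $A_2:=\e^{\i\lambda x}Y_2$, system (\ref{Ysys}) reads
\begin{equation}\label{Asys}
A_1'=-\i q\,\e^{-2\i\lambda x}A_2,\qquad A_2'=\i q^*\e^{2\i\lambda x}A_1,\qquad A_1(0)=A_2(0)=I .
\end{equation}
By Fubini's theorem, it is solved by
\begin{equation}\label{Arep}
A_1=I+\int_0^xk_1(x,\tau)\e^{-2\i\lambda\tau}\d\tau,\qquad
A_2=I+\int_0^xk_2(x,\tau)\e^{2\i\lambda\tau}\d\tau,
\end{equation}
provided that $k_1,k_2$ have a summable majorant $g(\tau)$ and satisfy, for $0<\tau\le x\le1$,
\begin{equation}\label{ksys}
\begin{aligned}
k_1(x,\tau)&=-\i q(\tau)-\i\int_\tau^xq(\xi)\,k_2(\xi,\xi-\tau)\,\d\xi,\\
k_2(x,\tau)&=\i q(\tau)^*+\i\int_\tau^xq(\xi)^*k_1(\xi,\xi-\tau)\,\d\xi .
\end{aligned}
\end{equation}
We solve (\ref{ksys}) by the Neumann series. For a scalar summable $\rho\ge0$ put
$$
g_0^\rho(x,\tau):=\rho(\tau),\qquad g_n^\rho(x,\tau):=\int_\tau^x\rho(\xi)\,g_{n-1}^\rho(\xi,\xi-\tau)\,\d\xi .
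$$
By induction, $\int_0^xg_n^\rho(x,\tau)\,\d\tau=(\int_0^x\rho)^{n+1}/(n+1)!$. Also by induction, the $n$-th terms of the series for $k_1$ and $k_2$ are bounded by $g_n^{|q|}$, and they change by at most $g_n^{|q|+|h|}-g_n^{|q|}$ when $q$ is replaced with $q+h$. Both bounds are non-decreasing in $x$. So the series converge for a.e.\ $\tau$, uniformly in $x$, and
\begin{equation}\label{maj}
|k_l(x,\tau)|\le g(\tau):=\sum_{n\ge0}g_n^{|q|}(1,\tau),\qquad \|g\|_1=\e^{\|q\|_1}-1 .
\end{equation}
Likewise, the change in $k_l$ has a majorant depending only on $\tau$, with integral $\e^{\|q\|_1+\|h\|_1}-\e^{\|q\|_1}$.

Set $R_q(x,t):=k_1(x,x-t)$ for $t<x$. Then (i) and (iv) follow at once, (iii) follows from Appendix~\ref{AppA}, and (v) is the Riemann--Lebesgue lemma applied to (\ref{Arep}). Finally, (\ref{ksys}) and (\ref{maj}) give
$$
\int_t^1|R_q(x,t)+\i q(x-t)|\,\d x\le\int_t^1\!\!\int_0^t|q(x-t+\sigma)|\,g(\sigma)\,\d\sigma\,\d x\le\|q\|_1\int_0^tg .
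$$
Since translation is continuous in $L_1$, this proves (ii).
\end{proof}

\subsection{The eigenfunctions of the operator $T_q$}

Define $\Phi_q(\lambda):\mathbb C^r\to\mathbb H$ by $\Phi_q(\lambda)v:=\varphi_q(\cdot,\lambda)v$. This operator is injective because $\varphi_q(0,\lambda)$ has rank $r$.

\begin{lemma}\label{Lres}
The operator $T_q$ is self-adjoint and has compact resolvent. Its eigenvalues are the zeros of $\det s_q$ and coincide with the poles of $m_q$. If $\lambda$ is an eigenvalue and $\alpha:=-\res_\lambda m_q$, then the orthogonal projector onto $\ker(T_q-\lambda\sI)$ is $\Phi_q(\lambda)\alpha\Phi_q(\lambda)^*$. In particular, $\alpha\ge0$ and $\alpha\ne0$.
\end{lemma}

\begin{proof}
Integration by parts shows that $T_q$ is symmetric. As $\ker a=\Ran\vartheta a^*$, we have $\ker(T_q-\lambda\sI)=\Phi_q(\lambda)\ker s_q(\lambda)$. So the entire function $\det s_q$ has only real zeros.

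Let $u$ be the fundamental matrix of $\mathfrak t_q(y)=\lambda y$ with $u(0,\lambda)=I_{2r}$. Differentiation shows that $u(x,\bar\lambda)^*\vartheta u(x,\lambda)=\vartheta$. Since $\vartheta^{-1}=a^*(\vartheta a^*)^*-(\vartheta a^*)a$, the kernel in the variation of constants formula is
$$
u(x,\lambda)\vartheta^{-1}u(t,\bar\lambda)^*=\psi_q(x,\lambda)\varphi_q(t,\bar\lambda)^*-\varphi_q(x,\lambda)\psi_q(t,\bar\lambda)^* .
$$
Hence, for $f\in\mathbb H$, the function
$$
(\mathscr T(\lambda)f)(x):=\psi_q(x,\lambda)\int_0^x\varphi_q(t,\bar\lambda)^*f(t)\,\d t+\varphi_q(x,\lambda)\int_x^1\psi_q(t,\bar\lambda)^*f(t)\,\d t
$$
solves $\mathfrak t_q(y)-\lambda y=f$ with $ay(0)=0$ and $ay(1)=c_q(\lambda)\Phi_q(\bar\lambda)^*f$. When $\det s_q(\lambda)\ne0$, it follows that $T_q-\lambda\sI$ is onto and
$$
(T_q-\lambda\sI)^{-1}=\Phi_q(\lambda)m_q(\lambda)\Phi_q(\bar\lambda)^*+\mathscr T(\lambda).
$$
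Taking $\lambda=\pm\i$, we see that $T_q$ is self-adjoint with compact resolvent. The function $\mathscr T$ is entire and $\Phi_q(\lambda)$ is injective. Comparing leading Laurent coefficients, we find that $m_q$ and the resolvent have the same poles, with the same order, namely one. Comparing residues gives the formula for the projector.
\end{proof}

The next lemma allows us to work in $\mathbb L$ instead of $\mathbb H$.

\begin{lemma}\label{LCD}
For real $\lambda$ and $\nu$,
\begin{equation}\label{Lagr}
Y_1(1,\nu)^*Y_1(1,\lambda)-Y_2(1,\nu)^*Y_2(1,\lambda)=2\i(\lambda-\nu)\,\Phi_q(\nu)^*\Phi_q(\lambda).
\end{equation}
Moreover, there is a unitary operator $W_q:\mathbb H\to\mathbb L$ such that
\begin{equation}\label{W}
W_q\Phi_q(\lambda)v=\e^{-\i\lambda}\sV_qe_\lambda v,\qquad\lambda\in\mathbb R,\ v\in\mathbb C^r .
\end{equation}
\end{lemma}

\begin{proof}
Put $w_l(x):=Y_l(x,\nu)^*Y_l(x,\lambda)$ and $\omega:=\lambda-\nu$. By (\ref{Ysys}),
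$$
(w_1-w_2)'=\i\omega(w_1+w_2),\qquad\text{hence}\qquad
\bigl(\e^{\i\omega x}(w_1-w_2)\bigr)'=2\i\omega\,\e^{\i\omega x}w_1 .
$$
Integrating the first identity over $(0,1)$ gives (\ref{Lagr}). Integrating the second and using Lemma~\ref{Ltr}(i), we get
$$
\Phi_q(\nu)^*\Phi_q(\lambda)=\e^{-\i\omega}\int_0^1(\sV_qe_\nu)(x)^*(\sV_qe_\lambda)(x)\,\d x
$$
for $\omega\ne0$, and by continuity for $\omega=0$. Thus (\ref{W}) defines an isometry on the span of the vectors $\Phi_q(\lambda)v$. This span is dense because it contains all eigenfunctions of $T_q$. Its image is dense because the functions $e_\lambda v$ are complete in $\mathbb L$ and $\sV_q$ is invertible.
\end{proof}

\subsection{The system of exponentials}

It is convenient to start from a weaker form of $(B_1)$:
\begin{itemize}
\item[$(B_1')$] $\sup_{\lambda_j\in\Delta_n}|\lambda_j-\pi n|\to0$ and $\beta_n\to I$ as $|n|\to\infty$.
\end{itemize}
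Under $(B_1')$ we have $\lambda_j\to\pm\infty$ as $j\to\pm\infty$, so each $r_n$ is finite. Let $X$ be the Hilbert direct sum of the spaces $\Ran\alpha_j$, $j\in\mathbb Z$. For finitely supported $d=(d_j)\in X$ put
$$
E_\fa d:=\sum_je_{\lambda_j}\alpha_j^{1/2}d_j\in\mathbb L .
$$

\begin{lemma}\label{Lexp}
Let $\fa$ satisfy $(B_1')$. Then $E_\fa$ extends to a bounded operator $X\to\mathbb L$. It is invertible if and only if $(B_2)$ and $(B_3)$ hold, and in that case $(B_1)$ holds as well.
\end{lemma}

\begin{proof}
Write $X=\bigoplus_nX_n$, where $X_n:=\bigoplus_{\lambda_j\in\Delta_n}\Ran\alpha_j$ has dimension $r_n$. Define
$$
S_n:X_n\to\mathbb C^r,\qquad S_nd:=\sum_{\lambda_j\in\Delta_n}\alpha_j^{1/2}d_j .
$$
Since $S_nS_n^*=\beta_n\to I$, the operator $S:=\bigoplus_nS_n:X\to\ell_2(\mathbb Z,\mathbb C^r)$ is bounded. For large $|n|$ the $S_n$ are onto, with uniformly bounded right inverses, and $\dim\ker S_n=r_n-r\ge0$. So $S$ is Fredholm exactly when $r_n=r$ for all large $|n|$, and its index is then $\sum_n(r_n-r)$. Because $r_n\ge r$ for large $|n|$, condition $(B_2)$ says precisely that $S$ is Fredholm of index zero.

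Let $D$ be the operator in $X$ that multiplies $d_j$ by $\lambda_j-\pi n$ for $\lambda_j\in\Delta_n$. It is compact by $(B_1')$. Let $F$ be the unitary operator $(v_n)\mapsto\sum_n\e^{2\pi\i nx}v_n$ from $\ell_2(\mathbb Z,\mathbb C^r)$ to $\mathbb L$. Expanding $\e^{2\i(\lambda_j-\pi n)x}$ in powers of $x$, we obtain
$$
E_\fa=FS+\sum_{k\ge1}\frac{(2\i x)^k}{k!}\,FSD^k ,
$$
where $x$ stands for multiplication by the variable. The series converges in norm and its terms are compact. Hence $E_\fa$ is bounded, and $(B_2)$ holds if and only if $E_\fa$ is Fredholm of index zero.

The substitution $t=2x-1$ shows that $(B_3)$ holds if and only if $E_\fa$ has dense range. This proves the criterion. Finally, under $(B_2)$ each distant interval $\Delta_n$ contains at most $r_n=r$ points $\lambda_j$, so $(B_1')$ implies $(B_1)$.
\end{proof}

We record two formulas valid under $(B_1')$. For $f\in C_c^\infty((0,1),\mathbb C^r)$ and $x\in(0,1)$, the function $f_x(s):=f(x-s)$ is a test function on $(-1,1)$, and
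\begin{equation}\label{EE}
(E_\fa E_\fa^*f)(x)=\sum_j\alpha_j\int_0^1\e^{2\i\lambda_j(x-t)}f(t)\,\d t=f(x)+(H_\fa,f_x).
\end{equation}
Next, by (\ref{W}), the operator $U:=W_q^*\sV_qE_\fa:X\to\mathbb H$ acts by
\begin{equation}\label{U}
Ud=\sum_jU_jd_j,\qquad U_j:=\e^{\i\lambda_j}\Phi_q(\lambda_j)\alpha_j^{1/2}\big|_{\Ran\alpha_j}.
\end{equation}
Each $U_j$ is injective, and $U_jU_j^*=\Phi_q(\lambda_j)\alpha_j\Phi_q(\lambda_j)^*$.

\section{Direct spectral problem}

This section establishes the necessity of $(B_1)$--$(B_4)$. We fix $q\in\mathfrak Q_1$ and take $\fa=\fa_q$.

\subsection{Conditions $(B_1)$--$(B_3)$}

\begin{proposition}\label{P1}
The sequence $\fa_q$ satisfies $(B_1)$--$(B_3)$, and $\sV_qE_{\fa_q}$ is unitary.
\end{proposition}

\begin{proof}
We have $\psi_q=\i\operatorname{diag}(I,-I)\,\varphi_{-q}$, since both sides solve the same Cauchy problem. Lemma~\ref{Ltr}(v), applied to $q$ and to $-q$, therefore gives
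$$
s_q(\lambda)=(\sin\lambda)I+o(1),\qquad c_q(\lambda)=(\cos\lambda)I+o(1)
$$
as $|\lambda|\to\infty$ with $|\Im\lambda|\le1$. The matrix $s_q$ is singular at every eigenvalue, so the distance from large eigenvalues to $\pi\mathbb Z$ tends to zero. Also, $m_q(\lambda)+(\cot\lambda)I\to0$ uniformly on the circles $|\lambda-\pi n|=1$. Hence, as $|n|\to\infty$,
$$
\beta_n=-\frac1{2\pi\i}\oint_{|\lambda-\pi n|=1}m_q(\lambda)\,\d\lambda\to I .
$$
Thus the spectrum is unbounded in both directions, and $(B_1')$ holds.

By Lemma~\ref{Lres}, $U_jU_j^*$ is the $j$-th eigenprojector of $T_q$. Being injective, $U_j$ is an isometry onto the $j$-th eigenspace. By the spectral theorem $U$ is unitary, and then so is $\sV_qE_{\fa_q}=W_qU$. In particular $E_{\fa_q}$ is invertible, and Lemma~\ref{Lexp} gives $(B_1)$--$(B_3)$.
\end{proof}

\subsection{Condition $(B_4)$ and the Krein equation}

We abbreviate $H_q:=H_{\fa_q}$.

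\begin{proposition}\label{P2}
The distribution $H:=H_q$ belongs to $\mathfrak H_1$, and
\begin{equation}\label{fact}
\sV_q(\sI+\sH)\sV_q^*=\sI .
\end{equation}
The kernel $R_q$ is the unique solution of (\ref{Krein}), and
\begin{equation}\label{VH}
\sV_qH_q=\i q\quad\text{on }(0,1).
\end{equation}
Consequently, $H_q\in\mathfrak H_p$ if and only if $q\in\mathfrak Q_p$.
\end{proposition}

\begin{proof}
Let $E:=E_{\fa_q}$. By Proposition~\ref{P1}, $EE^*=\sV_q^{-1}(\sV_q^{-1})^*$. By Lemma~\ref{Ltr}(iii), the kernel of $EE^*-\sI$ is therefore dominated by some $G\in L_1(-1,1)$. Now (\ref{EE}) gives
\begin{equation}\label{dom}
|(H,\phi)|\le\int_{-1}^1G(s)|\phi(s)|\,\d s
\end{equation}
for $\phi=f_x$ and a.e.\ $x$. Both sides are continuous in $x$, so this holds for all $x\in(0,1)$. Every test function supported in $(x-1,x)$ has the form $f_x$, and these intervals cover $(-1,1)$. A non-negative partition of unity thus extends (\ref{dom}) to all test functions. By the duality between $L_1(G\,\d s)$ and $L_\infty(G\,\d s)$, the distribution $H$ is a function with $|H|\le\mathrm{const}\cdot G$.

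Formula (\ref{EE}) now reads $\sI+\sH=EE^*$. This operator is positive and invertible, so $H\in\mathfrak H_1$, and (\ref{fact}) holds.

A lower triangular Schur kernel $R$ solves (\ref{Krein}) exactly when $(\sI+\mathscr R)(\sI+\sH)-\sI$ has an upper triangular kernel. This is true for $R=R_q$, because $\sV_q(\sI+\sH)=(\sV_q^{-1})^*$. If $\mathscr D$ is the difference of the operators given by two solutions, then $\mathscr D(\sI+\sH)\mathscr D^*$ is self-adjoint and has an upper triangular kernel. Hence it vanishes, and $\mathscr D=0$ by positivity.

For a.e.\ $t$, the Krein equation can be written as
\begin{equation}\label{col}
R_q(\cdot,t)=-\sV_q\,H(\cdot-t)\quad\text{on }(t,1).
\end{equation}
Letting $t\to0$ in $L_1$ and using Lemma~\ref{Ltr}(ii), we obtain (\ref{VH}). The last assertion follows from (\ref{VH}), Lemma~\ref{Ltr}(iii) and the symmetry $H(-x)=H(x)^*$.
\end{proof}

In particular, $(B_4)$ holds for $q\in\mathfrak Q_p$. Moreover, by Lemma~\ref{Ltr}(ii), $\Theta$ is defined at $H_q$ and
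\begin{equation}\label{left}
\Theta(H_q)=q .
\end{equation}

\section{Inverse spectral problem}

We first show that every accelerant has the form $H_q$. We then identify the spectral data of the resulting potential.

\subsection{The Krein mapping. Proof of Theorem~\ref{Th3}}

We need an a priori estimate and a compactness property.

\begin{lemma}\label{Lbound}
Let $q\in\mathfrak Q_1$ and $H=H_q$. Suppose that $\sI+\sH\ge\gamma^2\sI$ with $\gamma>0$, and that $K\in L_2((-1,1),M_r)$ satisfies $\|H-K\|_1\le\frac12$. Then
$$
\|q\|_1\le2\bigl(1+\gamma^{-1}\|K\|_2\bigr)\|H\|_1 .
$$
\end{lemma}

\begin{proof}
By (\ref{fact}), $\sV_q^*\sV_q=(\sI+\sH)^{-1}$, so the norm of $\sV_q$ in $\mathfrak Q_2$ is at most $\gamma^{-1}$. Let $M<\infty$ be its norm in $\mathfrak Q_1$. By (\ref{col}), for a.e.\ $t$,
$$
\|R_q(\cdot,t)\|_1\le\|\sV_q(H-K)(\cdot-t)\|_1+\|\sV_qK(\cdot-t)\|_2\le\tfrac12M+\gamma^{-1}\|K\|_2 .
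$$
Since $M\le1+\esssup_t\|R_q(\cdot,t)\|_1$, we get $M\le2(1+\gamma^{-1}\|K\|_2)$. It remains to note that $\|q\|_1\le M\|H\|_1$ by (\ref{VH}).
\end{proof}

\begin{lemma}\label{Lcomp}
For fixed $H\in\mathfrak Q_1$, the map $q\mapsto\sV_qH$ is continuous in $\mathfrak Q_1$ and takes bounded sets to relatively compact sets.
\end{lemma}

\begin{proof}
Continuity follows from Lemma~\ref{Ltr}(iv). Let $q$ run through a bounded set. For fixed real $\lambda$, formulas (\ref{Asys}), (\ref{Arep}) and (\ref{maj}) show that $\sV_qe_\lambda=e_\lambda A_1$ stays bounded in the Sobolev space $W_1^1$. That space embeds compactly in $L_1$. This proves the claim when $H$ is a trigonometric polynomial $\sum_ne_{\pi n}C_n$ with $C_n\in M_r$. Such polynomials are dense in $\mathfrak Q_1$, and the operators $\sV_q$ are uniformly bounded. So the image is totally bounded for every $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
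Let $H\in\mathfrak H_p$. Choose $\gamma\in(0,1]$ with $\sI+\sH\ge\gamma^2\sI$, and $K\in L_2((-1,1),M_r)$ with $\|H-K\|_1\le\frac14$. Suppose that $\kappa\in[0,1]$ and $q\in\mathfrak Q_1$ satisfy
\begin{equation}\label{fix}
q=-\i\kappa\,\sV_qH\quad\text{on }(0,1).
\end{equation}
Since $\sV_q$ is injective, comparison with (\ref{VH}) gives $H_q=\kappa H$ on $(0,1)$, and by symmetry on $(-1,1)$. We have $\sI+\kappa\sH\ge\gamma^2\sI$, so Lemma~\ref{Lbound}, with $\kappa K$ in place of $K$, bounds $\|q\|_1$ independently of $\kappa$. By Lemma~\ref{Lcomp} and Schaefer's theorem (Theorem~\ref{TS}), equation (\ref{fix}) has a solution $q$ for $\kappa=1$. For this solution $H_q=H$, and $q\in\mathfrak Q_p$ by Proposition~\ref{P2}.

Together with Proposition~\ref{P2} and (\ref{left}), this shows that $\Theta$ is defined on all of $\mathfrak H_p$. It also shows that $\Theta$ is a bijection onto $\mathfrak Q_p$ with inverse $q\mapsto H_q$. The inverse is continuous by Lemma~\ref{Ltr}(iv), because $H_q=\i\sV_q^{-1}q$ on $(0,1)$.

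To prove that $\Theta$ is continuous, let $H_n\to H$ in $\mathfrak H_p$ and put $q_n:=\Theta(H_n)$. For large $n$, Lemma~\ref{Lbound} applies to $q_n$ with the same $K$ and with $\gamma/2$. So $(q_n)$ is bounded in $\mathfrak Q_1$. Then
$$
\i q_n=\sV_{q_n}H+\sV_{q_n}(H_n-H),
$$
where the last term tends to zero in $\mathfrak Q_1$. By Lemma~\ref{Lcomp}, $(q_n)$ is relatively compact in $\mathfrak Q_1$. Each of its limit points solves (\ref{fix}) with $\kappa=1$ and hence equals $\Theta(H)$. Thus $q_n\to\Theta(H)$ in $\mathfrak Q_1$. By Lemma~\ref{Ltr}(iv), $q_n=-\i\sV_{q_n}H_n$ converges in $\mathfrak Q_p$ as well.
\end{proof}

\subsection{Proof of Theorems~\ref{Th1} and \ref{Th4}}

Necessity in Theorem~\ref{Th1} was proved in Section~3. Both theorems will therefore follow from the next statement.

\begin{proposition}
If $\fa$ satisfies $(B_1)$--$(B_4)$, then $H:=H_\fa\in\mathfrak H_p$, and $\fa=\fa_q$ for $q:=\Theta(H)\in\mathfrak Q_p$.
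\end{proposition}

\begin{proof}
By Lemma~\ref{Lexp}, $E_\fa$ is invertible. By $(B_4)$ and (\ref{EE}), $\sI+\sH=E_\fa E_\fa^*$. Hence $H\in\mathfrak H_p$, and the potential $q=\Theta(H)$ satisfies $H_q=H$.

By (\ref{fact}), the invertible operator $U=W_q^*\sV_qE_\fa$ satisfies $UU^*=\sI$, so it is unitary. Thus the operators $U_j$ in (\ref{U}) are isometries, and $\mathbb H$ is the orthogonal sum of their ranges.

The elements of $\Ran U_j$ solve $\mathfrak t_q(y)=\lambda_jy$ and satisfy $ay(0)=0$. We check that they also satisfy $ay(1)=0$. For $k\ne j$, the equality $U_k^*U_j=0$ and (\ref{Lagr}) give
\begin{equation}\label{orth}
\alpha_k\bigl[Y_1(1,\lambda_k)^*Y_1(1,\lambda_j)-Y_2(1,\lambda_k)^*Y_2(1,\lambda_j)\bigr]\alpha_j=0 .
\end{equation}
The sums $\sum_{\lambda_k\in\Delta_n}|\alpha_k|\le\operatorname{tr}\beta_n$ are bounded. So $(B_1)$ and Lemma~\ref{Ltr}(v) imply that
$$
(-1)^n\sum_{\lambda_k\in\Delta_n}\alpha_kY_l(1,\lambda_k)^*\to I\quad\text{as }n\to\infty,\qquad l=1,2 .
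$$
Sum (\ref{orth}) over $\lambda_k\in\Delta_n$, multiply by $(-1)^n$ and let $n\to\infty$. The result is $[Y_1(1,\lambda_j)-Y_2(1,\lambda_j)]\alpha_j=0$, which is the required boundary condition.

Hence $\{0\}\ne\Ran U_j\subset\ker(T_q-\lambda_j\sI)$. Since these ranges span $\mathbb H$, they are exactly the eigenspaces of $T_q$. The normalization $\lambda_0\le0<\lambda_1$ then gives $\lambda_j=\lambda_j(q)$ for all $j$. By Lemma~\ref{Lres},
$$
\Phi_q(\lambda_j)\alpha_j\Phi_q(\lambda_j)^*=U_jU_j^*=\Phi_q(\lambda_j)\alpha_j(q)\Phi_q(\lambda_j)^* .
$$
As $\Phi_q(\lambda_j)$ is injective, $\alpha_j=\alpha_j(q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Th2}}

The map is onto by the definition of $\mathfrak A_p$. It is one-to-one because $q=\Theta(H_{\fa_q})$ by (\ref{left}).\hspace*{\fill}$\Box$

\begin{remark}\rm
The exponent $p$ entered only through Lemma~\ref{Ltr}(iii) and (iv), which are also valid in $L_\infty$. Hence Theorems~\ref{Th1}--\ref{Th4} hold for $p=\infty$ too.
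\end{remark}

\appendix

\section{Integral operators}\label{AppA}

A measurable function $K:(0,1)^2\to M_r$ is a \emph{Schur kernel} if
$$
\esssup_x\int_0^1|K(x,t)|\,\d t<\infty,\qquad\esssup_t\int_0^1|K(x,t)|\,\d x<\infty .
$$
The corresponding integral operator $\mathscr K$ acts on vector functions and, column by column, on matrix functions. It is bounded in every $L_p$ and determines $K$ a.e. Its norm in $L_1$ does not exceed the second supremum. Its norms in $\mathbb L$ and in $\mathfrak Q_2$ coincide, since $\mathfrak Q_2$ is the orthogonal sum of $r$ copies of $\mathbb L$. We call $K$ \emph{lower} (\emph{upper}) \emph{triangular} if it vanishes a.e.\ for $t>x$ (for $t<x$).

We say that $K$ is \emph{dominated} by $g\in L_1(-1,1)$ if $|K(x,t)|\le g(x-t)$ a.e. Then $K$ is a Schur kernel, and $\|\mathscr K\|\le\|g\|_1$ in every $L_p$. Both classes of kernels are closed under sums, adjoints and composition; under composition the majorants are convolved.

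Let $K$ be lower triangular and dominated by $g$, which we may take to vanish on $(-1,0)$. Choose $\sigma>0$ with $\int_0^1\e^{-\sigma\tau}g(\tau)\,\d\tau<1$. The weight $\e^{-\sigma\tau}$ respects convolution, so the series of convolution powers $\sum_{n\ge1}g^{*n}$ converges in $L_1(0,1)$. Therefore $\sI+\mathscr K$ is invertible in every $L_p$, and $(\sI+\mathscr K)^{-1}-\sI=\sum_{n\ge1}(-\mathscr K)^n$ has a lower triangular dominated kernel.

Finally, we justify the reformulation of Definition~\ref{Dacc}. For $H\in L_1((-1,1),M_r)$, the operator $\sH$ is a norm limit of operators with bounded kernels, so it is compact. It is self-adjoint exactly when $H(-x)=H(x)^*$ a.e. Assume this, and let $\chi_b$ be multiplication by the indicator of $(0,b)$. By compactness, $\chi_b\sH\chi_b$ is norm continuous in $b$. The bottom of its spectrum is thus continuous in $b$. It is also non-increasing, vanishes at $b=0$, and is an eigenvalue whenever it is negative. Hence $-1$ is an eigenvalue of $\chi_b\sH\chi_b$ for some $b\in(0,1]$ if and only if $\inf\sigma(\sH)\le-1$.

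\section{Two theorems from functional analysis}\label{AppB}

The first theorem is due to Schaefer \cite{Sch}; see also \cite[Theorem~11.3]{GT}.

\begin{theorem}\label{TS}
Let $\mathcal T$ be a continuous map of a Banach space into itself that takes bounded sets to relatively compact sets. If the set of all $z$ satisfying $z=\kappa\mathcal T(z)$ for some $\kappa\in[0,1]$ is bounded, then $\mathcal T$ has a fixed point.
\end{theorem}

The second was used in Lemma~\ref{Lexp}; see \cite[Chapter~IV, \S5]{Kato}.

\begin{theorem}
If two bounded operators between Hilbert spaces differ by a compact operator and one of them is Fredholm, then so is the other, and their indices are equal.
\end{theorem}

\end{document}
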